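\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\dd{\,\mathrm d}
\newcommand\ii{\mathrm i}
\newcommand\ett{\boldsymbol 1}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cT{\mathcal T}

\title{Maximal clades in beta-splitting trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05; 05C05, 60F05, 92D15}

\begin{document}

\begin{abstract}
We find the asymptotic distribution of the number of maximal clades in Aldous's beta-splitting trees, for every $\beta>-2$. The number is tight for $\beta<-1$. For $\beta=-1$ it has order $n^{0.590\dots}$ and is not concentrated. For $-1<\beta<0$ it is linear in $n$ with $(\beta+2)$-stable fluctuations; the known central limit theorem with half the variance, at $\beta=0$, is the end point of this family. For $\beta>0$ it is asymptotically normal up to a threshold, beyond which normality fails with at most finitely many exceptions. We also find the critical window at $\beta=-1$, and show that the transition there has infinite order.
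\end{abstract}

\maketitle

\section{Introduction}

By a \emph{phylogenetic tree} we mean a finite rooted tree in which every node is either a leaf or an internal node with two children. The \emph{size} $|v|$ of a node is the number of leaves in the subtree rooted at $v$. The \emph{clade} of a leaf is the set of leaves below its parent. (Some authors use this word for the leaf set of any fringe subtree.) If there are at least two leaves, the clades that are maximal under inclusion partition the leaves. Durand, Blum and Fran\c cois \cite{DBF} proposed this partition as a neutral model for the groups formed by social animals.

Our random trees are the \emph{beta-splitting trees} $\cT_n$ of Aldous \cite{Aldous}, where $n$ is the number of leaves. Fix $\beta\in(-2,\infty)$, and write throughout $b:=\beta+1$. A node of size $n\ge2$ has children of sizes $i$ and $n-i$ with probability
\begin{equation}\label{q}
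q(n,i):=\frac{w_iw_{n-i}}{Z_n},\qquad w_i:=\frac{\Gamma(i+b)}{i!},\qquad 1\le i\le n-1,
\end{equation}
where $Z_n$ is the normalizing constant, and the two subtrees are then generated independently by the same rule. The case $\beta=0$ is the Yule--Harding model, equivalent to the random binary search tree, and $\beta=-3/2$ is the uniform model. Empirical phylogenies are fitted best by $\beta\approx-1$ \cite{BF}; see \cite{AJ2} for a survey of this \emph{critical} case.

Let $X_n$ be the number of maximal clades in $\cT_n$, with $X_1:=0$, and let $\nu_n:=\E X_n$. In the Yule--Harding model, the mean was found by Durand and Fran\c cois \cite{DF}, and the variance and limit law by Drmota, Fuchs and Lee \cite{DFL}.

\begin{theorem}[\cite{DF,DFL}]\label{T0}
Let $\beta=0$ and $\alpha=(1-e^{-2})/4$. Then $\nu_n\sim\alpha n$ and $\Var X_n\sim4\alpha^2n\log n$, while
$(X_n-\nu_n)/\sqrt{2\alpha^2n\log n}\dto N(0,1)$.
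\end{theorem}

Janson \cite{J} gave probabilistic proofs, traced the missing half of the variance to rare large clades, and suggested that the approach might extend to other random trees. In the uniform model the behaviour is quite different: Fuchs, Lee and Paningbatan \cite{FLP} showed that $X_n$ converges without normalization. (First-order results for $m$-ary search trees are given in \cite{HJ}.) As far as we know, no other $\beta$ has been treated. We determine the behaviour for all $\beta$, starting at the unbalanced end.

Unspecified limits are as $n\to\infty$. We let $\psi:=\Gamma'/\Gamma$, and $C,c_0,c_1,\dots$ denote positive constants, which may depend on $\beta$ except in Section~\ref{Swin}.

\begin{theorem}\label{Tsub}
Let $-2<\beta<-1$, $a:=-\beta-1$ and $p_k:=a\Gamma(k-a)/(\Gamma(1-a)k!)$. Then $\sup_n\nu_n<\infty$ and $X_n\dto X_\infty$, where
\[
\E x^{X_\infty}=\frac{ax}{1-\sum_{k\ge2}p_k\E x^{X_k}},\qquad 0\le x\le1.
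\]
The number of leaves outside the largest maximal clade is tight.
\end{theorem}

\begin{theorem}\label{Tcrit}
Let $\beta=-1$, and let $\gamma=0.590\dots$ be the positive root of
\begin{equation}\label{gamma}
\psi(1)-\psi(\gamma)=1.
\end{equation}
Then $\nu_n/n^\gamma$ has a limit in $(0,\infty)$, and $X_n/\nu_n\dto W$ with convergence of all moments. The limit satisfies $W>0$ a.s. It is determined by its moments $\E W^p=p!\,e_p/\Gamma(p\gamma)$, where
\begin{equation}\label{ep}
e_1=\Gamma(\gamma),\qquad e_p=\frac{1}{2(\psi(p\gamma)-\psi(\gamma))}\sum_{j=1}^{p-1}e_je_{p-j},\quad p\ge2.
\end{equation}
In particular, $\Var W\approx0.96$. Moreover, if $M_n$ is the size of the maximal clade containing a uniformly random leaf, then $M_n/n\dto M$, where $0<M<1$ a.s.\ and $\E M^s=1/(1+\psi(1+s)-\psi(1))$ for $s>0$.
\end{theorem}

For $\beta>-1$, let $V\sim\mathrm{Beta}(b,b)$ and define
\begin{equation}\label{phi}
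\gf(z):=2\E V^z=\frac{2\,\Gamma(2b)\Gamma(b+z)}{\Gamma(b)\Gamma(2b+z)},\qquad
H:=-\gf'(1),\qquad\kappa:=\frac{\Gamma(2b+1)}{\Gamma(b)}.
\end{equation}
By a \emph{root} we mean a solution of $\gf(z)=1$ with $\Re z>0$. We shall see that each root contributes a term $c(z)n^z$ to the mean, with $c(z)$ given by the series \eqref{c}. The main term comes from $z=1$; thus $\nu_n\sim\alpha n$, where $\alpha=\alpha(\beta):=c(1)>0$.

\begin{theorem}\label{Tstable}
Let $-1<\beta<0$ and $a_n:=n^{1/(\beta+2)}$. Then $(X_n-\alpha n)/a_n\dto S$, where $S$ is the spectrally negative $(\beta+2)$-stable variable with
\begin{equation}\label{stable}
\log\E e^{\ii tS}=\frac\kappa H\int_0^\infty\bigl(e^{-\ii\alpha tx}-1+\ii\alpha tx\bigr)x^{-\beta-3}\dd x.
\end{equation}
Jointly with this, the sizes of the maximal clades, divided by $a_n$, converge to a Poisson process on $(0,\infty]$ with intensity $(\kappa/H)x^{-\beta-3}\dd x$, and $S$ is $-\alpha$ times the compensated sum of its points. Furthermore,
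\begin{equation}\label{varst}
\Var X_n\sim\frac{\kappa\alpha^2}{1-\gf(1-\beta)}\,n^{1-\beta}.
\end{equation}
\end{theorem}

The idea is as follows. There are about $n/(Hk^2)$ nodes of size $k$. Each has a leaf child with probability about $\kappa k^{-\beta-1}$, and then about $\alpha k$ clades are merged into one. These losses behave like independent variables with tail index $\beta+2$. For $\beta=0$ the index is $2$, and normalization by a truncated variance is what one expects there. For $\beta=-1$ the losses are equally important on all scales, and they change the exponent of $n$.

For $\beta>0$, let $\sigma=\sigma(\beta)$ be the largest real part of a root $z\ne1$ with $c(z)\ne0$, and let $\sigma:=0$ if there is no such root.

\begin{theorem}\label{Tpos}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] If $\sigma<\frac12$, then $\Var X_n/n$ has a limit in $(0,\infty)$, and $(X_n-\nu_n)/\sqrt{\Var X_n}\dto N(0,1)$.
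\item[(ii)] If $\sigma=\frac12$, the same holds with $\Var X_n/(n\log n)$ in place of $\Var X_n/n$.
\item[(iii)] If $\sigma>\frac12$, let $z$ be the root with $\Re z=\sigma$ and $\Im z>0$. There is a centred complex random variable $Y$ such that, for a suitable coupling,
\[
\bigl\|X_n-\nu_n-2\Re\bigl(c(z)n^zY\bigr)\bigr\|_2=o(n^\sigma).
\]
For every complex $s\ne0$, $\Re(sY)$ is non-degenerate and not normal. Hence $\Var X_n=\Theta(n^{2\sigma})$, and no subsequence is asymptotically normal.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Tthr}
There is $\beta_*\in(57,\infty)$ such that $\sigma<\frac12$ for $0<\beta<\beta_*$, $\sigma\le\frac12$ for $\beta=\beta_*$, and $\sigma>\frac12$ for all but finitely many $\beta>\beta_*$.
\end{theorem}

We have not been able to show that the exceptional set is empty. A change of limit law caused by a pair of roots crossing $\Re z=\frac12$ is well known from Chern and Hwang \cite{CH} and Janson and Neininger \cite{JN}. For integer $\beta$, our roots are those of median-of-$(2\beta+1)$ Quicksort, and the computation in \cite{CH} gives $58<\beta_*<59$. The additional difficulty here is to show that $c(z)\ne0$.

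Finally, we describe how linear growth disappears at $\beta=-1$. For real $u$, define $\rho(u)\in(0,1)$ by $\psi(1)-\psi(\rho(u))=e^{-u}$. Thus $\rho$ increases from $0$ to $1$, and $\rho(0)=\gamma$.

\begin{theorem}\label{Twin}
\textup{(i)} If $\beta=\beta_n$ satisfies $(\beta+1)\log n\to t\in\mathbb R$, then
\[
\frac{\log\E X_n}{\log n}\to\int_0^1\rho(ts)\dd s.
\]
\textup{(ii)} As $\beta\downarrow-1$,
\[
\alpha(\beta)=\exp\Bigl(-\frac{c_*+o(1)}{\beta+1}\Bigr),\qquad
c_*:=-\int_\gamma^1\log\bigl(\psi(1)-\psi(x)\bigr)\dd x>0.
\]
\end{theorem}

Section~\ref{Sgreen} sets up the recursions and a martingale. Theorems \ref{Tstable} and \ref{Tpos} are proved in Sections \ref{Smean}--\ref{Slim}, Theorems \ref{Tsub} and \ref{Tcrit} in Section~\ref{Scrit}, and Theorem~\ref{Twin} in Section~\ref{Swin}. The study of the roots is postponed to Section~\ref{Sroots}.

\section{Green nodes and live nodes}\label{Sgreen}

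Following \cite{J}, call an internal node \emph{green} if it has a leaf child. Call an internal node \emph{live} if none of its strict ancestors is green. The maximal clades correspond to the live green nodes. The root of $\cT_n$ is green with probability $g_n$, where $g_2=1$ and $g_n=2q(n,1)$ for $n\ge3$.

For a sequence $\tau=(\tau_k)_{k\ge2}$, let $A_n(\tau)$ be the sum of $\tau_{|v|}$ over the internal nodes of $\cT_n$, and let $A_n^\circ(\tau)$ be the sum over the live nodes. Then $m_n:=\E A_n^\circ(\tau)$ satisfies $m_1=0$ and
\begin{equation}\label{rec}
m_n=\tau_n+\sum_{i=2}^{n-2}q(n,i)(m_i+m_{n-i}),\qquad n\ge2.
\end{equation}
The mean of $A_n(\tau)$ satisfies the same recursion with $1\le i\le n-1$. Hence
\begin{equation}\label{toll}
m_n=\E A_n(\tau'),\qquad \tau'_k:=\tau_k-g_km_{k-1}.
\end{equation}
The choice $\tau=g$ gives $m_n=\nu_n$, so
\begin{equation}\label{mu}
\nu_n=\E A_n(\mu),\qquad\mu_k:=g_k(1-\nu_{k-1}).
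\end{equation}

We use a variant of the martingale in \cite{J}, revealing the splits of the live nodes only, in breadth-first order. This gives
\begin{equation}\label{D}
X_n-\nu_n=\sum_{v\text{ live}}D_v,\qquad
D_v:=\begin{cases}1-\nu_k,&v\text{ green},\\ \nu_i+\nu_{k-i}-\nu_k,&\text{otherwise},\end{cases}
\end{equation}
where $k=|v|$ and the children of $v$ have sizes $i$ and $k-i$. The $D_v$ are martingale differences, and $|D_v|\le k$. Given the past, the law of $D_v$ depends only on $k$. Let $D(k)$ have this law, and put $d_k:=\E D(k)^2$. The conditional square function is then $A_n^\circ(d)$, and $\Var X_n=\E A^\circ_n(d)$.

Similarly, $A_n^\circ(\tau)-m_n$ is a sum of martingale differences, equal to $\tau_k-m_k$ at green nodes and $\tau_k+m_i+m_{k-i}-m_k$ at other live nodes.

\section{The mean}\label{Smean}

In Sections \ref{Smean}--\ref{Slim} we assume $b>0$. With $\lambda_n:=1-\gf(n)$, \eqref{q} gives
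\begin{equation}\label{qg}
q(n,i)=\frac1{\lambda_n}\binom ni\E V^i(1-V)^{n-i},\qquad g_n\sim\kappa n^{-b}.
\end{equation}
This leads to the usual construction of $\cT_n$ \cite{Aldous}. Give the nodes $u$ of the infinite binary tree independent copies $V_u$ of $V$. Drop $n$ balls from the root; at $u$, each ball goes left with probability $V_u$. Given all $V_u$, the number $n_u$ of balls reaching $u$ is $\mathrm{Bin}(n,P_u)$, where $P_u$ is the product of the probabilities along the path to $u$. The internal nodes of $\cT_n$ are the nodes that send balls both ways. Given $n_u=k\ge2$, this happens with probability $\lambda_k$. Note that
\begin{equation}\label{sumP}
\sum_u\E P_u^z=\frac1{1-\gf(z)},\qquad\Re z>1.
\end{equation}

\begin{lemma}\label{Lroots}
There are finitely many roots, and they are simple. Those other than $1$ are non-real and have real part less than $1$. Each vertical line contains at most one conjugate pair. If $b\le4$, the only root is $1$.
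\end{lemma}

This is proved in Section~\ref{Sroots}. The next lemma is a residue expansion of the kind used for leaf heights in \cite{AJ4,CMS}; see also \cite{HIJ} for first-order results on general split trees.

\begin{lemma}\label{Ltrans}
Suppose that $\theta\in(0,1)$ is not the real part of a root. Then, uniformly in $n$ and $\tau$,
\begin{multline}\label{trans}
\E A_n(\tau)=\sum_{z:\Re z>\theta}\frac{-n!}{\gf'(z)\Gamma(n+1-z)}\sum_{k=2}^n\frac{\lambda_k\tau_k\Gamma(k-z)}{k!}\\
+O\Bigl(\max_{k\le n}|\tau_k|+n^\theta\sum_{k\le n}\frac{|\tau_k|}{k^{1+\theta}}\Bigr),
\end{multline}
where the first sum is over roots.
\end{lemma}

\begin{proof}
We have $\E A_n(\tau)=\sum_u\sum_{k\ge2}\lambda_k\tau_k\PP(n_u=k)$. Fix an integer $J>1/b$. The nodes of depth less than $J$ contribute $O(\max_{k\le n}|\tau_k|)$.

Let $U$ be the sum of the laws of $P_u$ over the remaining nodes. Then $\int y^zU(\mathrm dy)=\gf(z)^J/(1-\gf(z))$ for $\Re z>1$. By Stirling's formula, $\gf(z)=O(|z|^{-b})$ for $0\le\Re z\le2$, so this transform is integrable on vertical lines that avoid the roots. Mellin inversion on $\Re z=2$, followed by a shift to $\Re z=\theta$, shows that $U$ has density
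\[
\sum_{z:\Re z>\theta}\frac{-y^{-z-1}}{\gf'(z)}+O(y^{-\theta-1}),\qquad0<y<1.
\]
The result follows from
$\binom nk\int_0^1y^{k-z-1}(1-y)^{n-k}\dd y=n!\,\Gamma(k-z)/(k!\,\Gamma(n+1-z))$.
\end{proof}

The root $1$ contributes $n\sum_{k\le n}\pi_k\tau_k$ to \eqref{trans}, where
\[
\pi_k:=\frac{\lambda_k}{Hk(k-1)}.
\]
Taking $\theta$ close to $1$, we obtain in particular
\begin{equation}\label{upper}
\E A_n(|\tau|)\le C\max_{k\le n}|\tau_k|+Cn\sum_{k\le n}|\tau_k|k^{-2}.
\end{equation}
For a root $z$, define
\begin{equation}\label{c}
c(z):=\frac{-1}{\gf'(z)}\sum_{k\ge2}\frac{\lambda_k\mu_k\Gamma(k-z)}{k!}.
\end{equation}
The series converges, since $\mu_k=O(k^{-\beta})$, and $\beta>3$ if $z\ne1$.

\begin{lemma}\label{Lmean}
We have $\alpha:=c(1)>0$. If $\max(0,-\beta)<\theta<1$ and $\theta$ is not the real part of a root, then
\begin{equation}\label{mean}
\nu_n=\alpha n+\sum_{z\ne1:\Re z>\theta}c(z)n^z+O(n^\theta).
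\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{trans} to \eqref{mu}. Extending the inner sums to infinity costs $O(n^{-\beta})$, and $n!/\Gamma(n+1-z)=n^z+O(1)$. This gives \eqref{mean}.

By \eqref{upper} with $\tau_k=kg_k\ett\{k>K\}$, the expected number of leaves below green nodes of size greater than $K$ is at most $CnK^{-b}+o(n)$. For a large fixed $K$ this is eventually less than $n/2$. All other leaves lie in maximal clades of size at most $K$, so $\alpha\ge1/(2K)$.
\end{proof}

\section{Variance}

By \eqref{D} and \eqref{mean}, if $\theta>-\beta$ (when $\beta\le0$) or $\theta>\sigma$ (when $\beta>0$), then
\begin{equation}\label{dk}
D_v=O(|v|^\theta)\ \text{ for non-green }v,\qquad
d_k=(\kappa\alpha^2+o(1))k^{1-\beta}+O(k^{2\theta}).
\end{equation}
To sum over the live nodes we use the following law of large numbers. It is uniform in $\tau$, so $\tau$ may depend on $n$.

\begin{lemma}\label{LLN}
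There are $\eta\in(\frac12,1)$ and numbers $\pi_k^\circ\in[0,\pi_k]$ such that
\begin{equation}\label{pio}
\sum_{k\ge K}(\pi_k-\pi_k^\circ)=O(K^{-1-b})
\end{equation}
and, for all $n$ and all complex sequences $\tau$,
\begin{equation}\label{lln}
\Bigl\|A_n^\circ(\tau)-n\sum_{k\le n}\pi_k^\circ\tau_k\Bigr\|_2
\le C\sum_{j\ge1:\,2^j\le n}\Bigl(\frac n{2^j}\Bigr)^\eta\max_{2^j\le k<2^{j+1}}|\tau_k|.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta\in(\frac12,1)$ larger than $1-b/2$ and than the real parts of all roots other than $1$. Suppose first that $|\tau_k|\le1$ and that $\tau$ is supported on $[K,2K)$. The constants below do not depend on $K$.

Let $m_n:=\E A_n^\circ(\tau)$. Then $m_n=0$ for $n<K$, and $|m_n|\le Cn/K$ by \eqref{upper}. Hence the sequence in \eqref{toll} satisfies $|\tau_k'|\le C(k/K)^r\ett\{k\ge K\}$, where $r:=\max(1-b,0)<\eta$. Lemma~\ref{Ltrans} with $\theta=\eta$ gives, for $n\ge K$,
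\begin{equation}\label{mn}
m_n=\ell n+O\bigl((n/K)^\eta\bigr),\qquad\ell:=\sum_k\pi_k\tau'_k=O(1/K).
\end{equation}
This holds trivially for $n<K$ too.

Define $\pi_k^\circ$ as the value of $\ell$ when $\tau$ is the indicator of $\{k\}$. Clearly $0\le\pi^\circ_k\le\pi_k$, and by linearity $\ell=\sum_k\pi_k^\circ\tau_k$ in general. When $\tau$ is the indicator of $[K,2K)$, we obtain
\[
\sum_{K\le k<2K}(\pi_k-\pi^\circ_k)=\sum_{k>K}\pi_kg_km_{k-1}=O(K^{-1-b}),
\]
which proves \eqref{pio}.

Consider the martingale difference of $A_n^\circ(\tau)$ at a node of size $k$. It vanishes if $k<K$. Otherwise, by \eqref{mn}, it is $O(k/K)$ if the node is green and $O((k/K)^\eta)$ if not. Since $2-b<2\eta$, its second moment is $O((k/K)^{2\eta})$. Thus \eqref{upper} gives $\Var A_n^\circ(\tau)=O((n/K)^{2\eta})$.

For general $\tau$, we may assume $\tau_k=0$ for $k>n$. Split $\tau$ into dyadic blocks and use Minkowski's inequality.
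\end{proof}

When the variance comes from the top of the tree, we instead regard \eqref{D} as an orthogonal sum over the infinite tree, with $D_u:=0$ unless $u$ is a live node of $\cT_n$. If $d_k=O(k^r)$ with $1<r\le2$, then Jensen's inequality gives
\begin{equation}\label{dom}
\E D_u^2\le C\E\bigl(n_u(n_u-1)\bigr)^{r/2}\le Cn^r\E P_u^r,
\end{equation}
and the right-hand side is summable by \eqref{sumP}. Moreover, for fixed $u$, we have $n_u/n\to P_u$ in probability, and $u$ is live and not green with probability tending to $1$.

If $-1<\beta<0$, then $d_k\sim\kappa\alpha^2k^r$ with $r=1-\beta$, by \eqref{dk}. Thus $n^{-r}\E D_u^2\to\kappa\alpha^2\E P_u^r$ for each $u$. Dominated convergence and \eqref{sumP} now prove \eqref{varst}.

\section{Limit distributions for $\beta>-1$}\label{Slim}

We use the principle of conditioning \cite{Jak}, in the following form. Let $(\xi_{n,j})_j$ be finite adapted sequences of real variables, and suppose that $\prod_j\E(e^{\ii\xi_{n,j}}\mid\mathcal F_{n,j-1})$ tends in probability to a constant $x\ne0$. Then $\E\exp(\ii\sum_j\xi_{n,j})\to x$. To see this, stop just before the modulus of the partial product falls below $|x|/2$. The quotient of $\exp(\ii\sum\xi_{n,j})$ and the product is then a bounded martingale with mean $1$, and stopping occurs with probability tending to $0$.

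\begin{proof}[Proof of Theorem~\ref{Tstable}]
Here $0<b<1$ and $n=a_n^{1+b}$. Since $(1-b)(1+b)<1$, we can choose $\theta>1-b$ and $p\in(1+b,2]$ with $p\theta<1$. By \eqref{mean}, $\nu_n-\alpha n=O(n^\theta)=o(a_n)$, so we may centre by $\nu_n$.

Fix a real $t$ and a bounded continuous real function $f$ on $(0,\infty)$ that vanishes near $0$. For a live node $v$, let
\[
\xi_v:=tD_v/a_n+f(|v|/a_n)\ett\{v\text{ green}\}.
\]
If $|v|=k$, then the conditional mean of $e^{\ii\xi_v}$ is $1+\chi_k$, where $\chi_k$ is the conditional mean of $e^{\ii\xi_v}-1-\ii tD_v/a_n$. Write $\chi_k=\chi'_k+\chi''_k$, according as $v$ is green or not.

By \eqref{dk}, $|\chi_k''|\le Ck^{p\theta}a_n^{-p}$. Hence \eqref{upper} gives $\E A_n(|\chi''|)=O(na_n^{-p})\to0$. Further,
\[
\chi_k'=g_k\Bigl(e^{\ii t(1-\nu_k)/a_n+\ii f(k/a_n)}-1-\ii t(1-\nu_k)/a_n\Bigr),
\]
so $|\chi'_k|\le Ck^{-b}\min\bigl((k/a_n)^2,k/a_n\bigr)$. With $x_j:=2^j/a_n$, it follows that
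\begin{equation}\label{epsj}
\eps_j:=n2^{-j}\max_{2^j\le k<2^{j+1}}|\chi_k'|\le C\min\bigl(x_j^{1-b},x_j^{-b}\bigr).
\end{equation}
By Lemma~\ref{LLN},
\[
\Bigl\|A_n^\circ(\chi')-n\sum_{k\le n}\pi_k\chi_k'\Bigr\|_2
\le C\sum_{2^j\le n}\eps_j\bigl((2^j/n)^{1-\eta}+2^{-jb}\bigr).
\]
This tends to $0$ by \eqref{epsj}, because $1\ll a_n\ll n$.

We have $\pi_k\sim1/(Hk^2)$, $g_k\sim\kappa k^{-b}$ and $\nu_k\sim\alpha k$. Hence $n\sum_{k\le n}\pi_k\chi'_k$ is a Riemann sum, dominated as in \eqref{epsj}, with limit
\[
\Psi:=\frac\kappa H\int_0^\infty\bigl(e^{-\ii\alpha tx+\ii f(x)}-1+\ii\alpha tx\bigr)x^{-2-b}\dd x.
\]
Thus $A_n^\circ(\chi)\to\Psi$ in probability. The same bounds show that $\max_{k\le n}|\chi_k|\to0$ and $\E A_n(|\chi|)=O(1)$. Therefore $\prod_{v\text{ live}}(1+\chi_{|v|})\to e^\Psi$ in probability, and so $\E\exp(\ii\sum_v\xi_v)\to e^\Psi$. This is the joint characteristic functional of $S$ and the Poisson process.
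\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tpos}]
(i) By \eqref{dk}, $d_k=O(k^r)$ for some $r\in(0,1)$. Lemma~\ref{LLN} gives $A_n^\circ(d)/n\to\sum_k\pi_k^\circ d_k$ in $L^2$. The limit is positive, since $d_k\ge g_k(\nu_k-1)^2>0$ for $k\ge4$, and $\pi_k^\circ>0$ for infinitely many $k$ by \eqref{pio}.

Since $|D_v|\le|v|$, only nodes with $|v|>\eps\sqrt n$ contribute to the Lindeberg sum. By \eqref{upper}, their expected contribution is $O(n^r+n^{(1+r)/2})=o(n)$. The martingale central limit theorem \cite[Corollary 3.1]{HH} completes the proof.

In the remaining cases, $b>4$ by Lemma~\ref{Lroots}. Let $z$ be the root with real part $\sigma$ and $\Im z>0$, and put $\Delta:=V^z+(1-V)^z-1$; then $\E\Delta=0$. By \eqref{mean}, at a non-green node,
\begin{equation}\label{Dosc}
D_v=2\Re\bigl(c(z)(i^z+(k-i)^z-k^z)\bigr)+o(k^\sigma),
\end{equation}
uniformly in $i$. The green case contributes only $O(k^{2-b})$ to $d_k$. As $V\to0$, we have $\Delta=V^z+O(V)$, which spirals around $0$. Hence
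\begin{equation}\label{nondeg}
\E(\Re(s\Delta))^2>0,\qquad s\ne0.
\end{equation}

(ii) The split ratio $i/k$ converges in distribution to $V$, so \eqref{Dosc} gives
\[
d_k/k=2|c(z)|^2\E|\Delta|^2+2\Re\bigl(c(z)^2k^{2\ii\Im z}\E\Delta^2\bigr)+o(1).
\]
The errors from \eqref{pio} and \eqref{lln} are $O(n)$, and $\sum_{k\le n}k^{-1+2\ii\Im z}=O(1)$. Hence
\[
A_n^\circ(d)/(n\log n)\to2|c(z)|^2\E|\Delta|^2/H>0\quad\text{in }L^2.
\]
The non-green differences are $O(\sqrt n)$, and $\E\sum_{v\text{ green}}D_v^2=O(n)$ by \eqref{upper}. Thus the Lindeberg condition holds on the scale $\sqrt{n\log n}$.

(iii) Let $\Delta_u:=V_u^z+(1-V_u)^z-1$ and $Y:=\sum_uP_u^z\Delta_u$. This is an orthogonal series, which converges in $L^2$ by \eqref{sumP}. For each fixed $u$, \eqref{Dosc} and the remarks after \eqref{dom} give
\[
n^{-\sigma}\bigl\|D_u-2\Re\bigl(c(z)n^zP_u^z\Delta_u\bigr)\bigr\|_2\to0.
\]
By \eqref{dom} with $r=2\sigma$, the tails of the two orthogonal sums are uniformly small. This proves the approximation. By \eqref{nondeg}, $\Re(sY)$ is non-degenerate.

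To exclude normality, we use an argument of R\"osler \cite{R}. Fix $p\in(1/\sigma,2)$. We claim that, for a large $K\ge1$,
\begin{equation}\label{mgf}
\E e^{\Re(sY)}\le e^{K|s|^p},\qquad s\in\mathbb C.
\end{equation}
Let $h:=1-V^{p\sigma}-(1-V)^{p\sigma}$. By induction on the depth of the partial sums of $Y$, and Fatou's lemma, it suffices to show that
\begin{equation}\label{step}
\E\exp\bigl(\Re(s\Delta)-K|s|^ph\bigr)\le1.
\end{equation}
The left-hand side is at most $1-|s|^p\E h+O(|s|^2)$ as $s\to0$. So \eqref{step} holds for $|s|\le s_0$, with $s_0>0$ independent of $K$.

For $|s|\ge s_0$, let $V':=\min(V,1-V)$ and $x:=|s|^{1/\sigma}V'$. Since $|\Delta|\le C(V')^\sigma$ and $h\ge c_0V'$, the exponent in \eqref{step} is at most
\[
Cx^\sigma-c_1Kx\le\eps_K-c_2KV',
\]
where $\eps_K\to0$ as $K\to\infty$. Hence \eqref{step} holds for large $K$. As $p<2$, no non-degenerate normal variable satisfies \eqref{mgf}.
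\end{proof}

\section{The case $\beta\le-1$}\label{Scrit}

\begin{proof}[Proof of Theorem~\ref{Tsub}]
Here $w_k\sim k^{-1-a}$ and $\sum_{k\ge1}w_k=\Gamma(1-a)/a$. Let $J_n$ be the size of the smaller child of the root. For $k\le n/2$, the ratio $w_{n-k}/w_n$ is bounded, and it tends to $1$ for fixed $k$. By dominated convergence, $\PP(J_n=k)\to p_k$ and $\PP(J_n=k)\le Cp_k$, where $\sum_kp_k=1$ and $p_1=a$.

Follow the larger child from the root until a green node is reached. The successive sizes of the smaller children converge jointly to an i.i.d.\ sequence with law $(p_k)$, stopped at its first $1$. The final green node gives one maximal clade, containing all other leaves, and a side branch of size $k\ge2$ gives an independent copy of $X_k$. This proves the distributional claims.

Finally, let $\nu_n^*:=\max_{k<n}\nu_k$ and $c_0:=\inf_ng_n>0$. Then
\[
\nu_n\le1+C\sum_{k<n}p_k\nu_k+(1-c_0)\nu_n^*.
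\]
Splitting the sum at a large fixed $k$ gives $\nu_n\le C'+(1-c_0/2)\nu_n^*$. Hence $\nu_n$ is bounded.
\end{proof}

The critical case rests on a comparison principle, which we state for general $b$. Define
\begin{gather}
s_n:=n^{1-2b}w_1w_{n-1},\qquad K(n,i):=n^{-2b}iw_iw_{n-i},\notag\\
\cA f(n):=s_nf(n)+\sum_{i=2}^{n-2}K(n,i)\Bigl(f(n)-\frac nif(i)\Bigr).\label{A}
\end{gather}
Multiplying \eqref{rec} by $n^{1-2b}Z_n/2$ and using symmetry, we find
\begin{equation}\label{Anu}
\cA\nu(n)=s_n,\qquad n\ge3.
\end{equation}
In \eqref{A}, $f(n)$ has a positive coefficient and the earlier values have negative ones. Induction therefore gives the \emph{comparison principle}: if $f\le\tilde f$ on $[2,N]$ and $\cA f\le\cA\tilde f$ on $(N,N']$, then $f\le\tilde f$ on $[2,N']$.

In the rest of this section $b=0$, so $s_n=n/(n-1)$ and $K(n,i)=1/(n-i)$. Since $\int_0^1(1-x^{r-1})(1-x)^{-1}\dd x=\psi(r)-\psi(1)$, \eqref{gamma} gives
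\begin{equation}\label{Apow}
\cA(n^r)=\bigl(\psi(r)-\psi(\gamma)+o(1)\bigr)n^r,\qquad r>0.
\end{equation}
For $r<1$ the integrand is monotone, bounded near $1$, and $O(x^{r-1})$ near $0$. The error in the Riemann sum is then $O(n^{-r})$. In particular, $\cA(n^\gamma)=O(1)$.

\begin{lemma}\label{Lcomp}
If $r>\gamma$ and $\cA f(n)/n^r\to d$, then $f(n)/n^r\to d/(\psi(r)-\psi(\gamma))$.
\end{lemma}

\begin{proof}
Let $d'$ be the claimed limit, and fix $r'\in(\gamma,r)$ and $\eps>0$. By \eqref{Apow} and comparison, $f(n)$ lies between the two functions $(d'\pm\eps)n^r\pm Cn^{r'}$ when $C$ is large enough.
\end{proof}

\begin{lemma}\label{Lconv}
The sequence $r_n:=\nu_n/n^\gamma$ has a limit in $(0,\infty)$.
\end{lemma}

\begin{proof}
Define
\[
\cB h(n):=\sum_{i=2}^{n-2}\omega(n,i)\bigl(h(i)-h(n)\bigr),\qquad\omega(n,i):=\frac{(i/n)^{\gamma-1}}{n-i}.
\]
Then
\begin{equation}\label{AB}
\cA(n^\gamma h)(n)=\cA(n^\gamma)h(n)-n^\gamma\cB h(n).
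\end{equation}
For $N\ge4$, let $\chi_N(i):=\max(i,N)^{-\gamma}$. All terms in $\cB\chi_N(n)$ are non-negative. Keeping those with $i\le n/2$, we get
\begin{equation}\label{chi}
\cB\chi_N(n)\ge c_0n^{-\gamma},\qquad n>2N,
\end{equation}
with $c_0$ independent of $N$.

\emph{Step 1: bounds.} Choose $A$ large, and then $N$ with $AN^{-\gamma}\le\frac12$. By \eqref{AB} and \eqref{chi}, for $n>2N$,
\[
\cA\bigl(n^\gamma(1-A\chi_N)\bigr)\ge1,\qquad\cA\bigl(n^\gamma(1+A\chi_N)\bigr)\le0.
\]
By \eqref{Anu} and comparison, $r_n$ is bounded away from $0$ and $\infty$. Hence \eqref{AB} gives $\cB r(n)=O(n^{-\gamma})$.

\emph{Step 2: a test function.} Let $E$ contain at least half of the integers in $(N,2N]$, where $N\ge4$, and let $R(i):=\min(1,(i-2N)_+/N)$. For $n>2N$,
\[
\cB\ett_{E\cap(N,2N]}(n)\ge c_1(N/n)^\gamma,\qquad\cB R(n)\ge-C(N/n)^\gamma.
\]
The first bound is immediate. For the second, use $R(n)-R(i)\le(n-i)/N$ when $n\le4N$; when $n>4N$, only $i<3N$ contribute, and then $n-i\ge n/4$. Thus there is an absolute constant $\eps>0$ such that $F:=\ett_{E\cap(N,2N]}+\eps R$ satisfies $\cB F(n)\ge0$ for $n>2N$.

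\emph{Step 3: convergence.} We now use only that $r$ is bounded and $\cB r(n)=O(n^{-\gamma})$. Let $\bar r:=\limsup r_n$, and suppose that $\liminf r_n=\bar r-2\delta$ with $\delta>0$. Replacing $r$ by $-r$ if necessary, we may assume that $E:=\{i:r_i\le\bar r-\delta\}$ is as in Step 2 for infinitely many $N$.

Let $\tilde r:=\min(r,\bar r+\eps\delta/2)$. This differs from $r$ at finitely many places, and $\omega(n,i)=O(n^{-\gamma})$ for fixed $i$, so $\cB\tilde r(n)=O(n^{-\gamma})$. By \eqref{chi}, there is $A'$, independent of $N$, such that $h:=\tilde r+\delta F+A'\chi_N$ satisfies $\cB h(n)\ge0$ for $n>2N$. Each such $h(n)$ is at most a weighted average of earlier values. Hence
\[
\bar r+\eps\delta\le\limsup_nh(n)\le\max_{i\le2N}h(i)\le\bar r+\eps\delta/2+A'N^{-\gamma}.
\]
This is a contradiction for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcrit}]
Let $f_p(n):=\E X_n^p$. Conditioning on the first split gives, for $n\ge3$,
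\[
\cA f_p(n)=s_n+\frac n2\sum_{j=1}^{p-1}\binom pj\sum_{i=2}^{n-2}\frac{f_j(i)f_{p-j}(n-i)}{i(n-i)}.
\]
Lemmas \ref{Lconv} and \ref{Lcomp} show, by induction on $p$, that $f_p(n)/\nu_n^p\to m_p$, where $m_1=1$ and
\[
\bigl(\psi(p\gamma)-\psi(\gamma)\bigr)m_p=\frac12\sum_{j=1}^{p-1}\binom pj\frac{\Gamma(j\gamma)\Gamma((p-j)\gamma)}{\Gamma(p\gamma)}m_jm_{p-j}.
\]
This is \eqref{ep}. Comparison with the Catalan numbers gives $e_p\le C^p$. Hence the $m_p$ determine a distribution, and $X_n/\nu_n\dto W$.

We next show that $x_0:=\PP(W=0)$ vanishes. Fix a small $\delta>0$, let $n$ be large, and put $\Lambda:=\log(1/(4\delta))-1$. Follow the larger child from the root. Stop at a green node, at a node whose two children both have size at least $\delta n$ (a \emph{success}), or when the size falls below $n/2$.

At a node of size $m\ge n/2$, the smaller child has size $j<m/2$ with probability proportional to $m/(j(m-j))\in[1/j,2/j]$. On this scale, success has weight at least $\Lambda$ and being green has weight at most $2$. The weighted sum of the losses $j<\delta n$ is at most $2\delta n$. Sum over the steps, noting that there is at most one success. We stop at a green node with probability at most $2/\Lambda$, and the expected total loss before stopping is at most $2\delta n/\Lambda$. So success has probability at least $1-3/\Lambda$.

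On success, $X_n$ is at least the sum of the counts in two conditionally independent subtrees, each of size at least $\delta n$. Consequently, for every $x>0$,
\[
x_0\le\liminf_n\PP(X_n\le x\nu_n)\le3/\Lambda+\PP(W\le2x\delta^{-\gamma})^2.
\]
Letting $x\to0$ and then $\delta\to0$ gives $x_0\le x_0^2$. Since $\E W=1$, we have $x_0=0$.

Finally, $f(n):=n\E M_n^s$ is the expected sum of the $(1+s)$th powers of the sizes of the maximal clades. Thus $\cA f(n)=s_nn^{1+s}$, and Lemma~\ref{Lcomp} gives the stated limit of $\E(M_n/n)^s$. Letting $s\to0$ and $s\to\infty$ shows that $M$ has no atom at $0$ or $1$.
\end{proof}

\section{The critical window}\label{Swin}

In this section $b\to0$, and constants do not depend on $b$. We have $w_i=(1+O(b))i^{b-1}$ uniformly in $i\ge1$, and thus
\begin{equation}\label{Kb}
s_n=\bigl(1+O(|b|+1/n)\bigr)n^{-b},\qquad
K(n,i)=(1+O(b))\frac{(i/n)^b(1-i/n)^b}{n-i}.
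\end{equation}
For a continuous function $h$ with values in $(0,1]$, let $f_h(n):=\exp\int_0^{\log n}h(bx)\dd x$. Then $\cA f_h(n)=(s_n-Q_h(n))f_h(n)$, where
\begin{equation}\label{Q}
Q_h(n):=\sum_{i=2}^{n-2}K(n,i)\Bigl(\exp\int_{\log i}^{\log n}\bigl(1-h(bx)\bigr)\dd x-1\Bigr).
\end{equation}
Suppose that $n\to\infty$ and $b\log n\to u\in\mathbb R$. On the relevant compact range $h\ge\delta>0$, so the last factor in \eqref{Q} lies between $0$ and $(n/i)^{1-\delta}-1$. By \eqref{Kb} and dominated convergence,
\begin{equation}\label{Qlim}
s_n-Q_h(n)\to e^{-u}-\psi(1)+\psi(h(u))=\psi(h(u))-\psi(\rho(u)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Twin}]
(i) Fix $T>|t|$, and let $h_-<\rho<h_+$ be as above. By \eqref{Qlim} and compactness, there are $N$ and $c_0$ such that, for all small $|b|$,
\begin{equation}\label{bar}
\cA f_{h_-}(n)\le0,\quad\cA f_{h_+}(n)\ge c_0s_n\qquad\text{if }n>N,\ |b|\log n\le T.
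\end{equation}
On $[2,N]$, both $\nu$ and $f_{h_\pm}$ lie in $[1,N]$. Hence comparison with \eqref{Anu} gives
\begin{equation}\label{sand}
f_{h_-}(n)/N\le\nu_n\le Cf_{h_+}(n)
\end{equation}
when $|b|\log n\le T$. Take logarithms, and let $h_\pm$ approach $\rho$.

(ii) Now $b>0$, and only $u\ge0$ matters. For small $\eps>0$, take
\[
h_+(u):=\min(1,\rho(u)+\eps),\qquad h_-(u):=\rho(u)-\eps e^{-u}.
\]
We show that \eqref{bar} holds for all $n>N$ when $b$ is small. By the above, it suffices to consider $u:=b\log n\ge T$, for one large fixed $T$.

We have $h_+\ge\gamma$, and $h_+=1$ on some interval $[u_0,\infty)$. Let $n_0:=e^{u_0/b}$ and $T\ge u_0+1$. Only $i<n_0$ contribute to $Q_{h_+}(n)$, and
\[
Q_{h_+}(n)\le\frac Cn\Bigl(\frac{n_0}n\Bigr)^b\sum_{i<n_0}\Bigl(\frac{n_0}i\Bigr)^{1-\gamma}
\le C\Bigl(\frac{n_0}n\Bigr)^{1+b}\le Ce^{u_0-1/b}n^{-b}.
\]
This is at most $s_n/2$ for small $b$, which gives the inequality for $h_+$.

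Since $1-h_-$ is decreasing and $e^x-1\ge x$,
\[
Q_{h_-}(n)\ge(1-h_-(u))\sum_iK(n,i)\log(n/i).
\]
The sum tends to $\int_0^1\log(1/x)(1-x)^{-1}\dd x=\psi'(1)$ as $b\to0$ and $n\to\infty$. Also, $e^u(1-h_-(u))\to1/\psi'(1)+\eps$ as $u\to\infty$. Since $s_n=(1+o(1))e^{-u}$, we get $Q_{h_-}(n)\ge s_n$ for $u\ge T$, if $T$ is large and $b$ is small.

Thus \eqref{sand} holds for all $n$. Divide by $n$, and let $n\to\infty$, then $b\to0$, and finally $\eps\to0$. This gives
\[
-b\log\alpha\to\int_0^\infty(1-\rho(u))\dd u=\int_\gamma^1\rho^{-1}(x)\dd x=c_*.\qedhere
\]
\end{proof}

\section{Proofs of Lemma~\ref{Lroots} and Theorem~\ref{Tthr}}\label{Sroots}

For $z=x+\ii y$ with $x\ge0$, we have $\gf(z)=2e^{-L(z)}$, where
\begin{equation}\label{L}
L(z):=\int_b^{2b}\bigl(\psi(u+z)-\psi(u)\bigr)\dd u
=\sum_{j\ge0}\Bigl(\log\Bigl(1+\frac z{b+j}\Bigr)-\log\Bigl(1+\frac z{2b+j}\Bigr)\Bigr).
\end{equation}
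For $y>0$, the series gives $\Im L'(z)<0$, and the integral gives
\begin{equation}\label{ImL}
0<\Im L(z)\le yL'(x).
\end{equation}
Hence $L$ is injective on the convex set $\{x\ge0,\,y>0\}$, and $\Re L$ increases strictly with $y$. A root in this set satisfies $L(z)=\log2+2\pi\ii k$ for an integer $k\ge1$.

\begin{proof}[Proof of Lemma~\ref{Lroots}]
On the real axis, $\gf'<0$ and $\gf(1)=1$. For $y\neq0$, we have $L'(z)\ne0$, and $|\gf(z)|$ decreases strictly with $|y|$. Together with $\gf(z)=O(|z|^{-b})$, this proves all claims but the last. If $b\le4$ and $y>0$, then
\[
\Im L(z)\le\sum_{j\ge0}\bigl(\arg(b+j+z)-\arg(b+4+j+z)\bigr)=\sum_{j=0}^3\arg(b+j+z)<2\pi,
\]
so $z$ is not a root.
\end{proof}

We shall use the standard bound $\psi(u)<\log u-1/(2u)$ for $u>0$, and
\begin{equation}\label{ell}
\ell(w):=\psi(w+\tfrac12)-\log w=\int_0^\infty\Bigl(\frac1t-\frac1{2\sinh(t/2)}\Bigr)e^{-wt}\dd t.
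\end{equation}
The bracket lies in $[0,t/24]$. Thus $|\ell(w)|\le1/(24(\Re w)^2)$ for $\Re w>0$, and $\ell$ decreases on the positive axis.

\begin{lemma}\label{Lzeta}
If $b\le58$, every root other than $1$ has real part less than $\frac12$. If $b\ge58$, the roots other than $1$ with largest real part are a pair $\zeta,\bar\zeta$, where $\zeta=\zeta(b)$ is real-analytic in $b$ and $|\zeta|<11$. Moreover, $\Re\zeta$ is strictly increasing, and $\zeta\to1+2\pi\ii/\log2$ as $b\to\infty$.
\end{lemma}

\begin{proof}
Let $4\le b\le58$, and suppose that $z$ is a root with $x\ge\frac12$ and $y>0$. By \eqref{ell}, $L'(x)\le L'(\frac12)\le\log2$, so \eqref{ImL} gives $y^2\ge(2\pi/\log2)^2>82$. Using $\log(1+s)\ge2s/(2+s)$, we obtain
\begin{align*}
\Re L(z)&\ge\int_b^{2b}\Bigl(\frac12\log\Bigl(1+\frac{82}{u^2}\Bigr)+\frac1{2u}-\frac1{24u^2}\Bigr)\dd u\\
&\ge\frac{41b}{2(b^2+41)}+\frac{\log2}2-\frac1{48b}>\log2,
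\end{align*}
a contradiction.

Now let $b\ge58$, so that $L'(0)<0.7$ by \eqref{ell}. On the sides of the rectangle $0\le x\le1$, $8\le y\le10$, we have
\begin{align*}
x=0:&\quad\Re L\le50\bigl(\psi'(b)-\psi'(2b)\bigr)<0.45<\log2,\\
x=1:&\quad\Re L>L(1)=\log2,\\
y=8:&\quad\Im L<5.6<2\pi,\\
y=10:&\quad\Im L\ge\int_b^{2b}\arctan\frac{10}{u+1}\dd u\ge9.9\log\frac{117}{59}>2\pi.
\end{align*}
By the Poincar\'e--Miranda theorem, $L(\zeta)=\log2+2\pi\ii$ for some $\zeta$ inside the rectangle. This $\zeta$ is unique, and analytic in $b$ by the implicit function theorem. Its limit follows from $L(z)\to z\log2$.

Since $L'(z)=\int_b^{2b}\sum_{j\ge0}(u+j+z)^{-2}\dd u$, we have $|\arg L'|<0.35$ for $0\le y\le10$. In particular, $\Re L$ increases with $x$ there. Any other root $z$ with $y>0$ has $\Im L(z)\ge4\pi$, so $y>10$ by \eqref{ImL}. If $x\ge\Re\zeta$, then $\Re L(z)>\Re L(x+\ii\Im\zeta)\ge\log2$, which is impossible.

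It remains to prove monotonicity. Put $B:=b-\frac12$ and $B':=2b-\frac12$. By \eqref{ell},
\[
\partial_bL(z)=2\bigl(\psi(2b+z)-\psi(2b)\bigr)-\bigl(\psi(b+z)-\psi(b)\bigr)=\log(1+\omega)+\eps,
\]
where $|\eps|\le1/(8B^2)$ and
\[
\omega:=\frac{(1+z/B')^2}{1+z/B}-1=\frac{z\,(z-1-1/(4B))}{(B')^2(1+z/B)}.
\]
In the rectangle, $|\arg(-\omega)|<0.3$ and $15/B^2\le|\omega|<0.008$. Hence $|\arg(-\partial_bL)|<0.35$. Therefore $\zeta'(b)=-\partial_bL/L'$ has positive real part.
\end{proof}

\begin{lemma}\label{Lnonzero}
There are only finitely many $b\ge58$ with $c(\zeta(b))=0$.
\end{lemma}

\begin{proof}
Let $(x)_j$ denote the rising factorial. By \eqref{mu}, \eqref{qg} and \eqref{c}, $c(\zeta)=-\Gamma(2-\zeta)G(b)/\gf'(\zeta)$, where
\begin{equation}\label{G}
G(b):=\E V(1-V)+2\sum_{j\ge2}(1-\nu_j)\E\bigl(V(1-V)^j\bigr)\frac{(2-\zeta)_{j-1}}{j!}.
\end{equation}
It suffices to show that $G$ is real-analytic on $[58,\infty)$ and has a non-zero limit at $\infty$.

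\emph{Step 1: analyticity.} Each $\nu_j$ is a rational function of $b$. For complex $b$ near a point of $[58,\infty)$, the beta integral in \eqref{qg} gives $|q_b(n,i)|\le1.1\,q_{\Re b}(n,i)$ for all $n$ and $i$. For real $b\ge57$ and $n\ge2$,
\[
\sum_iq(n,i)\bigl(i^2+(n-i)^2\bigr)=n^2-\frac{2n(n-1)}{\lambda_n}\E V(1-V)\le0.76\,n^2.
\]
Induction in \eqref{rec} now gives $|\nu_n|\le2n^2$ for these complex $b$. The other two factors in the $j$th term of \eqref{G} are $O(j^{-57})$ and $O(j^{12})$, so the series converges locally uniformly.

For real $b\ge58$, we have $\E V(1-V)^j\le(b)_j/(2b)_j\le(58)_j/(116)_j$. We may therefore let $b\to\infty$ term by term. With $y:=2\pi/\log2$, the limit is
\[
G(\infty)=\frac14-\sum_{j\ge2}(\nu_j-1)t_j,\qquad t_j:=\frac{(1-\ii y)_{j-1}}{2^jj!},
\]
where $\nu_j$ now refers to $q(n,i)=\binom ni/(2^n-2)$.

\emph{Step 2: the limit.} Since $2^{\ii y}=1$, the binomial series gives $\sum_{j\ge1}t_j=0$ and $\sum_{j\ge1}jt_j=1$. Put $r_1:=2/3$ and $r_j:=\nu_j-j/3$ for $j\ge2$. Then
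\[
G(\infty)=\frac14-\frac13-\sum_{j\ge1}r_jt_j.
\]
From \eqref{rec}, $r_2=1/3$, $r_3=r_5=0$ and $r_4=2/21$. The real part of the terms up to $j=5$, including the two constants, is
\begin{equation}\label{main}
\frac14-\frac13-\frac13-\frac1{24}+\frac2{21}\cdot\frac{y^2-1}{64}<-0.33.
\end{equation}
Using \eqref{rec} and $t_{j+1}/t_j=(j-\ii y)/(2j+2)$, we find the upper bounds
\[
\begin{array}{c|cccccc}
j&6&7&8&9&10&11\\\hline
|r_j|&0.014&0.016&0.025&0.031&0.035&\\
|t_j|&1.80&1.40&1.01&0.68&0.43&0.27
\end{array}
\]
Thus $\sum_{j=6}^{10}|r_jt_j|<0.11$.

We claim that $|r_n|\le n/42$ for all $n\ge3$. This has been checked for $n\le10$. For $n\ge11$, \eqref{rec} gives
\[
(2^{n-1}-1)\frac{|r_n|}n\le\frac n3+\sum_{i=2}^{n-2}\binom{n-1}{i-1}\frac{|r_i|}i.
\]
The claim follows by induction, since $r_3=r_5=0$ and
\[
\frac n3+\frac{n-1}6\le\frac1{42}\Bigl(\binom{n-1}2+\binom{n-1}4\Bigr),\qquad n\ge11.
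\]
For $j\ge11$, the ratio of consecutive terms $j|t_j|$ is less than $0.62$. Hence $\sum_{j\ge11}|r_jt_j|\le11\cdot0.27/(42\cdot0.38)<0.19$. Together with \eqref{main}, this gives $\Re G(\infty)<-0.03$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tthr}]
By Lemma~\ref{Lzeta}, there is a unique $b_*>58$ with $\Re\zeta(b_*)=\frac12$. Let $\beta_*:=b_*-1$. We have $\sigma<\frac12$ for $b\le58$, and $\sigma\le\Re\zeta(b)$ for $b\ge58$. By Lemma~\ref{Lnonzero}, equality holds in the latter bound for all but finitely many $b$.
\end{proof}

\end{document}
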